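\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\cost}{\mathr\mathrm{cost}}
\renewcommand{\cost}{\mathrm{cost}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{No $\frac78$-approximation for MAX 4-SAT, and improved hardness\\ for MAX SAT, assuming UGC and $\mathsf P\ne\mathsf{NP}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the integrality ratio of the basic SDP relaxation is below $0.8745$ for MAX 4-SAT, below $0.8739$ for MAX 5-SAT, and below $0.87325$ for MAX 9-SAT. Under the Unique Games Conjecture (UGC) and $\mathsf P\ne\mathsf{NP}$, no polynomial-time algorithm attains these ratios. In particular, MAX $k$-SAT then has a $\frac78$-approximation algorithm if and only if $k\le3$.

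Brakensiek, Huang, Potechin and Zwick obtained $0.8742$ for $k=5$ and $0.8734$ for $k=9$, and announced $0.8749$ for $k=4$ without proof. Our instances live in Gaussian space and use the same variables in clauses of several different correlations.
\end{abstract}

\paragraph{\footnotesize The Unique Games Conjecture}{\footnotesize OpenAI has announced a proof of UGC \cite{OAI}. We do not use it. The bounds on integrality ratios below are unconditional, and UGC is needed only to turn them into hardness results.}

\section{Introduction}

In MAX SAT we are given weighted clauses and seek an assignment that maximizes the satisfied weight. H{\aa}stad \cite{H01} proved that any ratio above $\frac78$ is $\mathsf{NP}$-hard to achieve, already for clauses of length three. Karloff and Zwick \cite{KZ97} and Zwick \cite{Z02} achieved $\frac78$ for clauses of length at most three. Raghavendra \cite{R08} showed that under UGC \cite{K02} the best ratio for a constraint satisfaction problem is the integrality ratio of its basic SDP relaxation.

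Brakensiek, Huang, Potechin and Zwick \cite{BHPZ26} recently showed that this integrality ratio falls below $\frac78$ once clauses of length five are allowed. We settle the remaining length, four, and improve both bounds in their main theorem.

\subsection{Variants of the MAX SAT problem}

For a set $K$ of positive integers, MAX $K$-SAT is the restriction to clauses with lengths in $K$, and MAX $k$-SAT is the case $K=\{1,\dots,k\}$. The corresponding integrality ratios, defined in Section~\ref{S-SDP}, are $\alpha_K$ and $\alpha_k$.

\subsection{Earlier algorithms and upper bounds}

For MAX SAT, Avidor, Berkovitch and Zwick \cite{ABZ05} proved a ratio of $0.7968$ and conjectured $0.8434$ for a second algorithm. Deng \cite{D26} has recently raised the proved ratio to $\frac56$. For MAX 4-SAT, Halperin and Zwick \cite{HZ01} gave an algorithm with conjectured ratio $0.8721$. They also gave an instance which, with a correction from \cite{BHPZ26}, shows $\alpha_4\le0.8756$.

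The closest work is \cite{BHPZ26}, which proves $\alpha_5\le0.87418758$ and $\alpha_9\le0.87337371$. Its authors also announce, for a future version, a ``correlated'' construction with $\alpha_4<0.8749$, a bound below $\frac78$ for the lengths $\{1,4\}$, and a slight improvement of unspecified size for MAX SAT. As far as we know, these constructions have not appeared.

\subsection{Our results}

\begin{theorem}\label{thm:main}
We have
\[
\text{\rm(a)}\ \ \alpha_4<0.8745,\qquad
\text{\rm(b)}\ \ \alpha_5<0.8739,\qquad
\text{\rm(c)}\ \ \alpha_9<0.87325 .
\]
Hence, assuming UGC and $\mathsf P\ne\mathsf{NP}$, no polynomial-time algorithm achieves ratio $0.8745$ for MAX $4$-SAT, ratio $0.8739$ for MAX $5$-SAT, or ratio $0.87325$ for MAX $9$-SAT or MAX SAT.
\end{theorem}

Part (a) and the algorithm of \cite{KZ97,Z02} determine the whole range of $k$.

\begin{corollary}
Assuming UGC and $\mathsf P\ne\mathsf{NP}$, MAX $k$-SAT has a polynomial-time $\frac78$-approximation algorithm if and only if $k\le3$.
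\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
$k$ & Clause lengths used & Bound in \cite{BHPZ26} & New bound\\
\midrule
4 & $\{1,3,4\}$ & $0.8756$ ($0.8749$ announced) & $0.8745$\\
5 & $\{1,3,4,5\}$ & $0.87419$ & $0.8739$\\
6, 7 & $\{1,3,4,5\}$ & $0.87402$, $0.87398$ & $0.8739$\\
9 & $\{1,3,4,5,9\}$ & $0.87338$ & $0.87325$\\
\bottomrule
\end{tabular}
\caption{Upper bounds on $\alpha_k$, rounded up.}
\end{table}

In the instances of \cite{HZ01,BHPZ26}, the value of an assignment depends only on the fraction of true variables in each of a few families. The bound is decided by two or three well separated choices of these fractions. We keep the inner products of those instances but index the variables by points of Gaussian space, in the tradition of \cite{FS02,BHPZ25}. A fraction then becomes a smooth function on that space.

Such a function cannot pass between two good values without taking the bad values in between (Lemma~\ref{L-stein}). It could still be almost constant. We penalize this by adding clauses on the same variables with zero or negative correlation. For part (c) we also raise the correlation inside the 9-clauses, which penalizes the gradient of the function.

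\subsection{Organization of the paper}

Section~\ref{S-SDP} recalls the relaxation, and Section~\ref{S-Gauss} sets up Gaussian constructions. Sections~\ref{S-four}, \ref{S-five} and~\ref{S-nine} prove the three parts of Theorem~\ref{thm:main}. Each proof ends with an explicit inequality in one variable, which is checked in Appendix~\ref{A}.

\section{The basic SDP relaxation of MAX $k$-SAT}\label{S-SDP}

A solution of the relaxation consists of a unit vector $v_0$, a unit vector $v_x$ for each variable $x$, and, for each clause, a distribution on assignments to its variables. Write $\xi_x=1-2x\in\{\pm1\}$. Each of these local distributions must satisfy
\[
\E\,\xi_x=v_0\cdot v_x,\qquad \E\,\xi_x\xi_{x'}=v_x\cdot v_{x'}
\]
for the variables $x,x'$ of its clause. The objective is the sum, over clauses, of the weight times the probability that the local distribution satisfies the clause. Let $\SDP(I)$ be the optimum, and let $\OPT(I)$ be the best value of a Boolean assignment. Then $\alpha_K=\inf_I\OPT(I)/\SDP(I)$, taken over instances of MAX $K$-SAT.

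\begin{theorem}[Raghavendra \cite{R08}]
Fix $k$ and $\alpha>\alpha_k$. Assuming UGC, it is $\mathsf{NP}$-hard to approximate MAX $k$-SAT with ratio $\alpha$.
\end{theorem}

It therefore suffices to prove the three inequalities in Theorem~\ref{thm:main}.

\section{Gaussian constructions}\label{S-Gauss}

\subsection{From constructions to instances}

A \emph{construction} has finitely many \emph{families} $P$, each with a number $m_P\in(0,1)$, and finitely many \emph{clause types}. Type $j$ consists of a weight $w_j$, a clause on distinct variables from prescribed families $P_1,\dots,P_k$, and a distribution $\mu_j$ on these variables in which the $i$th is true with probability $m_{P_i}$. Let $s_j$ be the probability that $\mu_j$ satisfies the clause. Let $\Sigma^j$ be the correlation matrix of the variables under $\mu_j$. We require its off-diagonal entries to lie in $(-1,1)$.

An \emph{assignment} $f$ gives a measurable function $f_P:\R^d\to\{0,1\}$ for each family. For type $j$, draw standard Gaussian vectors $g_1,\dots,g_k\in\R^d$ whose $d$ coordinate tuples are independent with law $N(0,\Sigma^j)$. Let $U_j(f)$ be the probability that the values $f_{P_i}(g_i)$ falsify the clause.

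\begin{lemma}\label{L-transfer}
Suppose that all clause lengths lie in $K$, and that $\sum_jw_j(1-U_j(f))\le A$ for all $d$ and $f$. Then $\alpha_K\le A/\sum_jw_js_j$.
\end{lemma}

\begin{proof}
Let $\ell$ be the largest clause length and let $\eps>0$ be small. Partition $\R^d$ into finitely many narrow Borel cones. Fix a unit vector in each cone, and write $\hat g$ for the one in the cone containing $g$. Call a tuple of type $j$ \emph{good} if $|\hat g_i\cdot\hat g_{i'}-\Sigma^j_{ii'}|\le\eps/\ell^2$ for all $i\ne i'$. By the law of large numbers, this has probability at least $1-\eps$ if $d$ is large and the cones are narrow enough. The cones of a good tuple are distinct.

The instance has a variable for each pair of a family and a cone. Each good tuple of cones of type $j$ gives a clause, whose weight is $w_j$ times the probability of the tuple. A Boolean assignment defines functions $f_P$, so $\OPT\le A$.

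Put $b=1-2m_P$, and give the variable $x=(P,\hat g)$ the unit vector
\[
v_x=(1-\eps)b\,v_0+\sqrt{\eps(1-\eps)}\,b\,v_1+\sqrt{(1-\eps)(1-b^2)}\;\hat g+\sqrt\eps\,e_x ,
\]
where $v_0,v_1$ and the $e_x$ are orthonormal and orthogonal to $\R^d$. In a clause of type $j$, the products $v_0\cdot v_x$ equal the first moments of $\xi$ under $\mu_j$ times $1-\eps$. The products $v_x\cdot v_{x'}$ equal the second moments times $1-\eps$, plus errors $\theta_{ii'}$ with $|\theta_{ii'}|\le\eps/\ell^2$. As in the smoothing argument of \cite{RS09}, these errors can be absorbed: the function
\[
(1-\eps)\mu_j(\xi)+2^{-k}\Bigl(\eps+\sum_{i<i'}\theta_{ii'}\xi_i\xi_{i'}\Bigr)
\]
is a distribution with exactly the required moments. Thus $\SDP\ge(1-\eps)^2\sum_jw_js_j$. Let $\eps\to0$.
\end{proof}

\subsection{The common part of the three constructions}\label{S-common}

For every non-unit clause we use the local distribution of \cite{HZ01,BHPZ26}. If its literals are true with probabilities $m_1,\dots,m_k$, put
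\[
q=\frac{m_1+\dots+m_k-1}{k-1}.
\]
All the literals are true with probability $q$, and only the $i$th is true with probability $m_i-q$. In our tables $0\le q\le\min_im_i$, so this is a distribution. It always satisfies the clause, and two literals have covariance $q-m_im_{i'}$.

For $0\le r\le1$, let $\T_rf(z)=\E f(rz+\sqrt{1-r^2}\,g)$, with $g$ standard Gaussian. All expectations of functions on $\R^d$ are Gaussian. The operator $\T_r$ multiplies the Hermite component of degree $n$ by $r^n$, and $\T_r\T_s=\T_{rs}$; see \cite[Chapter 11]{OD14}.

In each construction, type 1 is the unit clause $\neg X$, and type 2 is $X_1\vee X_2\vee X_3\vee\neg Y$ with weight $1000$. In type 2,
\[
\Cov(X_1,X_2)=m_X(1-m_X)-\tfrac13m_Y,\qquad \Cov(X_1,Y)=m_Y\bigl(\tfrac13-m_X\bigr).
\]
We choose the parameters so that the corresponding correlations are $r_X^2$ and $r_Xr_Y$, where $r_Y$ is prescribed. Put
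\[
u=1-\T_{r_X}f_X,\qquad y=\T_{r_Y}f_Y,\qquad \bar y=\E y=\E f_Y .
\]
The Gaussians of type 2 can be written as $rz+\sqrt{1-r^2}\,g$, with $r\in\{r_X,r_Y\}$, a common $z$, and independent $g$'s. Hence $U_2=\E\,u^3y$. The same reasoning applies to any clause on $Y$ variables with all correlations equal to $r_Y^2$.

Let $w=\sum_{j\ge2}w_j$ and $\cost(f)=\sum_{j\ge2}w_jU_j(f)-w_1\E u$. The satisfied weight is $w-\cost(f)$. So Lemma~\ref{L-transfer} gives
\begin{equation}\label{eq:ratio}
\cost(f)\ge-\Gamma\ \text{ for all }d,f\qquad\Longrightarrow\qquad\alpha_K\le\frac{w+\Gamma}{w+w_1(1-m_X)}.
\end{equation}
For $k=4,5$ we minimize over $u$ pointwise. With $t_1=w_1/3000$,
\begin{equation}\label{eq:h}
h(t):=\min_{0\le u\le1}\,(1000u^3t-w_1u)=
\begin{cases}1000t-w_1,&t\le t_1,\\ -2000\,t_1^{3/2}\,t^{-1/2},&t\ge t_1.\end{cases}
\end{equation}

\subsection{Smoothness of the fractions}

Let $\Phi$ be the standard normal distribution function and let $I(t)=\Phi'(\Phi^{-1}(t))$. Then $I\le1/\sqrt{2\pi}$, $I'=-\Phi^{-1}$ and $I''=-1/I$. The next lemma combines two standard tools: a gradient bound, as in \cite{BL96}, and the covariance identity of Stein's method \cite{NP12}.

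\begin{lemma}\label{L-stein}
Let $f:\R^d\to[0,1]$, $0<r<1$ and $y=\T_rf$. If $\Psi:[0,1]\to\R$ is continuous, nondecreasing and piecewise $C^1$, then
\[
\Cov(y,\Psi(y))\le c(r)\,\E\bigl[I(y)\Psi'(y)\bigr],\qquad c(r)=\frac{r\arcsin r}{\sqrt{2\pi(1-r^2)}}.
\]
\end{lemma}

\begin{proof}
For a random variable $F\in[0,1]$ with given mean and a standard normal $N$, the quantity $\E FN$ is largest when $F$ is the indicator of an upper tail of $N$. Hence
\begin{equation}\label{eq:level1}
\E FN\le I(\E F).
\end{equation}
Gaussian integration by parts gives
\begin{equation}\label{eq:grad}
\nabla\T_rf(z)=\frac r{\sqrt{1-r^2}}\;\E\bigl[f(rz+\sqrt{1-r^2}\,g)\,g\bigr].
\end{equation}
Therefore $|\nabla y|\le rI(y)/\sqrt{1-r^2}$. Also $\T_s\nabla y=s^{-1}\nabla\T_{sr}f$, which has norm at most $r/\sqrt{2\pi(1-s^2r^2)}$. Comparing Hermite expansions shows that
\[
\Cov(y,\Psi(y))=\int_0^1\E\bigl[\T_s\nabla y\cdot\Psi'(y)\nabla y\bigr]\,ds .
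\]
Insert the two bounds and integrate over $s$.
\end{proof}

Let $\hat I(t)=I(\min\{t,0.8\})$, so that $\hat I\ge I$.

\begin{corollary}\label{C-cert}
Let $y$ and $\Psi$ be as in Lemma~\ref{L-stein}, and let $H$ be continuous on $[0,1]$. Let $c\ge c(r)$, $\kappa>s$ and $t_0\in\R$, and define
\begin{equation}\label{eq:G}
G(t)=H(t)+(t-t_0)\Psi(t)-c\,\hat I(t)\Psi'(t)-\frac{(\Psi(t)-s(t-t_0))^2}{4(\kappa-s)} .
\end{equation}
Then $\E H(y)+\kappa(\E y-t_0)^2\ge\inf_{[0,1]}G$.
\end{corollary}

\begin{proof}
Put $e=y-t_0$ and $\delta=\E e$. Lemma~\ref{L-stein} gives $0\ge\E[e\Psi(y)-c\hat I(y)\Psi'(y)]-\delta\,\E\Psi(y)$. Moreover,
\[
\kappa\delta^2-\delta\,\E\Psi(y)=(\kappa-s)\delta^2-\delta\,\E[\Psi(y)-se]\ge-\frac{\E(\Psi(y)-se)^2}{4(\kappa-s)} .
\]
Together these show that $\E H(y)+\kappa\delta^2\ge\E G(y)$.
\end{proof}

\section{A construction for MAX $\{1,3,4\}$-SAT}\label{S-four}

We take the parameters of \cite{HZ01}, as presented in \cite{BHPZ26}:
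\[
m_X=\frac{11-\sqrt{17}}{30},\qquad m_Y=\frac25,\qquad r_Y^2=\frac16 .
\]
The requirement on the correlations in type 2 is $225m_X^2-165m_X+26=0$, which holds. Table~\ref{T-four} lists the clause types. The new one is type 4, whose variables are negatively correlated.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
$j$ & Clause & $q$ & Correlations & $U_j$ & $w_j$\\
\midrule
1 & $\neg X$ & & & $1-\E u$ & 570\\
2 & $X_1\vee X_2\vee X_3\vee\neg Y$ & $m_X-2/15$ & $r_X^2,\ r_Xr_Y$ & $\E u^3y$ & 1000\\
3 & $Y_1\vee Y_2\vee Y_3\vee Y_4$ & $1/5$ & $1/6$ & $\E(1-y)^4$ & 374\\
4 & $Y_1\vee Y_2\vee Y_3$ & $1/10$ & $-1/4$ & Lemma~\ref{L-triple} & 50\\
\bottomrule
\end{tabular}
\caption{The construction for MAX 4-SAT.}\label{T-four}
\end{table}

\subsection{The negatively correlated clause}

\begin{lemma}\label{L-triple}
With $\delta=\bar y-0.46$,
\[
U_4\ge0.1463-0.8123\,\delta+0.5175\,\delta^2-2.43\Var y .
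\]
\end{lemma}

\begin{proof}
Write $1-f_Y=a+F$, where $a=1-\bar y=0.54-\delta$ and $\E F=0$. Let $\omega_n$ be the $L^2$ norm of the Hermite component of $F$ of degree $n$, and let $p^2=\sum_{n\ge4}\omega_n^2$. Then
\[
\omega_1^2+\omega_2^2+\omega_3^2+p^2\le\tfrac14,\qquad \Var y=\sum_n6^{-n}\omega_n^2,
\]
and $\omega_1^2\le1/(2\pi)$ by \eqref{eq:level1}. Let $S_{\rm e}$ and $S_{\rm o}$ be the sums of $4^{-n}\omega_n^2$ over even and odd $n$, respectively. Expanding the product gives
\[
U_4=a^3+3a(S_{\rm e}-S_{\rm o})+\tau,\qquad\tau=\E\,F(g_1)F(g_2)F(g_3).
\]

\emph{Step 1: dependence on the mean.} Since $a\ge0$, we have $a^3\ge0.157464-0.8748\delta+1.08\delta^2$. Next, $S_{\rm e}\le\frac1{64}$ and $S_{\rm o}\le\frac{15}{64}\cdot\frac1{2\pi}+\frac1{256}<\frac1{24}$. So $D=S_{\rm e}-S_{\rm o}+\frac1{48}$ satisfies $D^2\le\frac1{2304}+\frac{11}{192}S_{\rm e}$, and
\[
-3\delta(S_{\rm e}-S_{\rm o})=\tfrac1{16}\delta-3\delta D\ge\tfrac1{16}\delta-\tfrac9{16}\delta^2-4D^2\ge\tfrac1{16}\delta-\tfrac9{16}\delta^2-\tfrac1{576}-0.23S_{\rm e}.
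\]
In $1.62(S_{\rm e}-S_{\rm o})-0.23S_{\rm e}+2.43\Var y$, the coefficient of $\omega_1^2$ is zero. The coefficient of $\omega_2^2$ exceeds $0.154$, that of $\omega_3^2$ exceeds $-0.0141$, and all later ones exceed $-0.0016$. Hence
\begin{gather*}
U_4+2.43\Var y\ge0.15572-0.8123\delta+0.5175\delta^2-L,\\
L:=|\tau|-0.154\omega_2^2+0.0141\omega_3^2+0.0016p^2 .
\end{gather*}
It remains to prove $L\le0.0094$.

\emph{Step 2: the cubic term.} Realize the three Gaussians as $g_i=(z_{i+1}-z_{i+2})/2+z_i'/\sqrt2$, with indices modulo 3 and independent standard Gaussians $z_i,z_i'$. Let $\mathcal K$ be the integral operator with kernel $\mathcal K(z,\tilde z)=\E F((z-\tilde z)/2+g/\sqrt2)$. Then $\tau=\tr\mathcal K^3$.

Split $\mathcal K$ into blocks $\mathcal K_{il}$ according to the Hermite degrees in its two arguments. Their Hilbert--Schmidt norms $M_{il}$ satisfy
\[
\sum_{i,l}\beta^i\gamma^lM_{il}^2=\langle\mathcal K,(\T_\beta\otimes\T_\gamma)\mathcal K\rangle=\sum_n\Bigl(\frac{\beta+\gamma}4\Bigr)^n\omega_n^2 .
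\]
So $M_{il}=2^{-(i+l)}\binom{i+l}i^{1/2}\omega_{i+l}$, with $\omega_0=0$. The trace of a product of three blocks is at most the product of their norms in absolute value. Hence $|\tau|\le\tr M^3$.

Write $M=A+R$, where $A$ contains the entries with $i+l\le3$. Listing the index triples gives
\begin{align*}
\tr A^3&\le0.2652\,\omega_1^2\omega_2+0.1624\,\omega_1\omega_2\omega_3+0.0442\,\omega_2^3+0.0498\,\omega_2\omega_3^2,\\
3\tr A^2R&\le p\,(0.0469\,\omega_1\omega_3+0.0288\,\omega_2^2+0.0186\,\omega_2\omega_3+0.0249\,\omega_3^2).
\end{align*}
The first line comes from the triples $011$, $012$, $111$, $112$. The second comes from $013$, $022$, $023$, $122$, $033$. For $i\le3$, row $i$ of $R$ has norm at most $\binom4i^{1/2}p/16$. The Frobenius norm of $R$ is at most $p/4$. Therefore
\[
3\tr AR^2+\tr R^3\le p^2(0.0235\,\omega_1+0.031\,\omega_2+0.0308\,\omega_3+0.0157\,p).
\]
The last two bounds add up to $p$ times a quadratic form in $(\omega_1,\omega_2,\omega_3,p)$. Its matrix is nonnegative, and maps $(3,4,5,4)$ to a vector that is entrywise at most $0.06\cdot(3,4,5,4)$. Its largest eigenvalue is thus at most $0.06$, and $\tr M^3\le\tr A^3+0.015p$.

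\emph{Step 3: maximizing $L$.} Put $\omega=\omega_2$ and use $\omega_1\omega_3\le0.3\omega_1^2+\frac56\omega_3^2$. This gives
\[
L\le0.314\,\omega\,\omega_1^2+(0.186\omega+0.0141)\omega_3^2+0.0442\omega^3-0.154\omega^2+0.015p+0.0016p^2 .
\]
Let $\Lambda=0.186\omega+0.0141$ if $\omega\le0.11$, and let $\Lambda=0.315\omega$ otherwise. The first two terms total at most $\Lambda(\frac14-\omega^2-p^2)$. Maximizing over $p$ gives
\[
L\le\Lambda\bigl(\tfrac14-\omega^2\bigr)+0.0442\omega^3-0.154\omega^2+\frac{0.015^2}{4(\Lambda-0.0016)} .
\]
If $\omega\le0.11$, the last term is convex in $\omega$ and so is at most $0.0045-0.025\omega$. Then
\[
L\le0.008025+0.0215\omega-0.154\omega^2<0.0088 .
\]
If $\omega>0.11$, the last term is below $0.00171$. The remaining terms are at most $0.07875\omega-0.154\omega^2-0.27\omega^3<0.00763$. In both cases $L<0.0094$.
\end{proof}

\subsection{Analysis of the integral optimum}

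We have $\Var y=\E(y-0.46)^2-\delta^2$. So Lemma~\ref{L-triple} and \eqref{eq:h} give $\cost(f)\ge\E H_4(y)+147\delta^2$, where $t_1=0.19$ and
\[
H_4(t)=h(t)+374(1-t)^4+7.315-40.615(t-0.46)-121.5(t-0.46)^2 .
\]
Apply Corollary~\ref{C-cert} with
\[
t_0=0.46,\qquad\kappa=147,\qquad s=57,\qquad c=0.0751>c(1/\sqrt6).
\]
Appendix~\ref{A-45} gives a function $\Psi$ for which $G\ge-205.48$ on $[0,1]$. By \eqref{eq:ratio},
\[
\alpha_4\le\alpha_{\{1,3,4\}}\le\frac{1424+205.48}{1424+570(1-m_X)}<0.8745 .
\]
This proves Theorem~\ref{thm:main}(a).

\section{A construction for MAX $\{1,3,4,5\}$-SAT}\label{S-five}

From now on we use the parameters of \cite{BHPZ26}:
\[
m_X=\frac{7-\sqrt{13}}{18},\qquad m_Y=\frac13,\qquad m_Z=\frac12,\qquad r_Y^2=\frac14 .
\]
The requirement on type 2 is now $9m_X^2-7m_X+1=0$, which holds. Table~\ref{T-five} describes this construction and the next one. Types 1--4, 6 and 7 come from \cite{BHPZ26}. So does type 8, except that we raise its correlation. Type 5 is new. Its variables are uncorrelated, so it depends only on the mean $\bar y$.

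\begin{table}[ht]
\centering\small
\begin{tabular}{ccccccc}
\toprule
$j$ & Clause & $q$ & Correlations & $U_j$ & $w_j$, $k=5$ & $w_j$, $k=9$\\
\midrule
1 & $\neg X$ & & & $1-\E u$ & 555 & 585\\
2 & $X_1\vee X_2\vee X_3\vee\neg Y$ & $m_X-1/9$ & $r_X^2,\ r_Xr_Y$ & $\E u^3y$ & 1000 & 1000\\
3 & $Y_1\vee Y_2\vee\neg Y_3$ & $1/6$ & $1/4$ & $\E y(1-y)^2$ & 106 & 218\\
4 & $Y_1\vee\dots\vee Y_5$ & $1/6$ & $1/4$ & $\E(1-y)^5$ & 357 & 285\\
5 & $Y_1\vee\dots\vee Y_4$ & $1/9$ & $0$ & $(1-\bar y)^4$ & 100 & 49\\
6 & $Y_1\vee Y_2\vee Y_3\vee Z$ & $1/6$ & $1/4,\ 0$ & $(1-\E f_Z)\E(1-y)^3$ & -- & 71\\
7 & $Y_1\vee Y_2\vee Y_3\vee\neg Z$ & $1/6$ & $1/4,\ 0$ & $\E f_Z\,\E(1-y)^3$ & -- & 71\\
8 & $X_1\vee\dots\vee X_9$ & $(9m_X-1)/8$ & $1-1/(8m_X)$ & Lemma~\ref{L-long} & -- & 30\\
\bottomrule
\end{tabular}
\caption{The constructions for MAX 5-SAT and MAX 9-SAT. Correlations are between variables, not literals. In types 6 and 7, $Z$ is uncorrelated with the $Y_i$.}\label{T-five}
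\end{table}

Let $\delta=\bar y-0.4$. The identity $a^4-b^4-4b^3(a-b)=(a-b)^2(a^2+2ab+3b^2)$, with $a=1-\bar y$ and $b=0.6$, gives
\begin{equation}\label{eq:mean}
U_5\ge0.1296-0.864\,\delta+1.08\,\delta^2 .
\end{equation}
With the weights for $k=5$ we obtain $\cost(f)\ge\E H_5(y)+108\delta^2$, where $t_1=0.185$ and
\[
H_5(t)=h(t)+106\,t(1-t)^2+357(1-t)^5+12.96-86.4(t-0.4).
\]
Apply Corollary~\ref{C-cert} with
\[
t_0=0.4,\qquad\kappa=108,\qquad s=43,\qquad c=0.1207>c(1/2).
\]
Appendix~\ref{A-45} gives a function $\Psi$ for which $G\ge-196.45$ on $[0,1]$. Hence
\[
\alpha_5\le\alpha_{\{1,3,4,5\}}\le\frac{1563+196.45}{1563+555(1-m_X)}<0.8739 .
\]
This proves Theorem~\ref{thm:main}(b).

\section{A construction for MAX $\{1,3,4,5,9\}$-SAT}\label{S-nine}

In \cite{BHPZ26}, the variables of a 9-clause have correlation $r_X^2=1-1/(9m_X(1-m_X))\approx0.27387$. In type 8 the correlation is $\rho=1-1/(8m_X)\approx0.33715$, and the local distribution still always satisfies the clause. Put $\tilde u=1-\T_{\sqrt\rho}f_X$. Then $U_8=\E\tilde u^9$ and $u=\T_r\tilde u$, where $r^{-2}=\rho/r_X^2>1.23$. Jensen's inequality gives $U_8\ge\E u^9$. The next lemma improves this when $u$ and $y$ are negatively correlated.

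\begin{lemma}\label{L-long}
With $\psi=u^{9/2}$, we have $U_8\ge\E\psi^2-\frac23\Cov(\psi,y)-0.421\Var y$.
\end{lemma}

\begin{proof}
Let $\eps=0.23$, $\chi=\T_r(\tilde u^{9/2})$ and $J=\chi-\psi$. The Hermite expansion of $\chi$ shows that
\begin{equation}\label{eq:chi}
U_8\ge\E\chi^2+\eps\Var\chi .
\end{equation}
For $a,b\ge0$,
\[
a^{9/2}-b^{9/2}-\tfrac92b^{7/2}(a-b)\ge\tfrac72b^{5/2}(a-b)^2 .
\]
Indeed, for $b=1$ the difference of the two sides is $a(a^{7/2}-\frac72a+\frac52)\ge0$, and the inequality is homogeneous. Take $b=u(z)$ and $a=\tilde u(rz+\sqrt{1-r^2}\,g)$, and average over $g$. By Bessel's inequality and \eqref{eq:grad},
\[
\E_g(a-b)^2\ge|\E_g\,a\,g|^2=(r^{-2}-1)|\nabla u(z)|^2 .
\]
So $J\ge\frac72\eps u^{5/2}|\nabla u|^2$, and therefore $2\psi J\ge\frac{28}{81}\eps|\nabla\psi|^2$. The Gaussian Poincar\'e inequality and \eqref{eq:chi} now give
\[
U_8\ge\E\psi^2+\E J^2+\tfrac{28}{81}\eps\Var\psi+\eps\Var\chi .
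\]
If $\E\eta=0$, then $\Var F\ge2\E F\eta-\E\eta^2$ for every $F\in L^2$. Apply this to $\psi$ and to $\chi=\psi+J$, and use $J^2+2\eps J\eta\ge-\eps^2\eta^2$. With $\lambda=\frac{109}{81}\eps$ we get
\[
U_8\ge\E\psi^2+2\lambda\,\E\psi\eta-(\lambda+\eps^2)\E\eta^2 .
\]
Finally take $\eta=(\bar y-y)/(3\lambda)$, and note that $(\lambda+\eps^2)/(9\lambda^2)<0.421$.
\end{proof}

Put $e=y-0.4$, so that $\delta=\E e$. Lemma~\ref{L-long} and \eqref{eq:mean} give
\[
30U_8+49U_5\ge\E\bigl[30\psi^2-20e\psi+6.3504-42.336e-12.63e^2\bigr]+20\delta\,\E\psi+65\delta^2 .
\]
With $\zeta=\psi-0.26+1.25e$, the last two terms satisfy
\[
20\delta\,\E\psi+65\delta^2=5.2\delta+20\delta\,\E\zeta+40\delta^2\ge\E\bigl[5.2e-2.5\zeta^2\bigr].
\]
Also $U_6+U_7=\E(1-y)^3$. Collecting terms, $\cost(f)\ge\E[Q(u,y)+P(y)]$, where
\begin{align*}
Q(u,t)&=1000u^3t-585u+27.5u^9+(11.8-26.25t)u^{9/2},\\
P(t)&=218\,t(1-t)^2+285(1-t)^5+71(1-t)^3\\
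&\qquad+6.1814-35.511(t-0.4)-16.53625(t-0.4)^2 .
\end{align*}
Appendix~\ref{A-9} shows that $H_9(t)=P(t)+\min_{0\le u\le1}Q(u,t)$ is at least $-195.99$ on $[0,1]$. Hence
\[
\alpha_9\le\alpha_{\{1,3,4,5,9\}}\le\frac{1724+195.99}{1724+585(1-m_X)}<0.87325 .
\]
This proves Theorem~\ref{thm:main}(c).

\section{Concluding remarks}

Under UGC, clauses of length four already rule out the ratio $\frac78$. We have not determined the optimal ratios, and we do not claim that our constants are tight. For MAX SAT the optimal ratio lies between $\frac56$ and $0.87325$. Our MAX 4-SAT construction needs clauses of length three, so it does not imply the statement for the lengths $\{1,4\}$ announced in \cite{BHPZ26}. All three constructions rely on unit clauses, and so say nothing about satisfiable instances.

\appendix
\section{Checking the univariate inequalities}\label{A}

The tables below can be reproduced from the displayed formulas with a calculator; they have not been machine-checked. Function values are rounded down, and the bounds $M$ and $E$ are rounded up.

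We use one interpolation rule. Suppose that $F''\le M$ on $[a,b]$, with $M\ge0$, and put $E=M(b-a)^2/8$. Then
\[
F((1-\theta)a+\theta b)\ge(1-\theta)F(a)+\theta F(b)-4E\theta(1-\theta).
\]
By the Cauchy--Schwarz inequality, $F\ge0$ on $[a,b]$ whenever $F(a),F(b)\ge0$ and
\begin{equation}\label{eq:rule}
\tfrac14\bigl(\sqrt{F(a)}+\sqrt{F(b)}\,\bigr)^2\ge E .
\end{equation}
In particular, it suffices that both endpoint values are at least $E$. In the tables, $M$ and $E$ refer to the interval from their row to the next.

\subsection{MAX 4-SAT and MAX 5-SAT}\label{A-45}

The continuous function $\Psi$ is constant on $[0,t_1]$. On $[t_1,1]$, its derivative interpolates linearly between the values in Table~\ref{T-cert}. The function $G$ is given by \eqref{eq:G}.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}[t]{rrrrrr}
\toprule
$t$ & $\Psi'$ & $\Psi$ & $G+205.48$ & $M$ & $E$\\
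\midrule
0.19 & 270 & $-44.2$ & 0.024 & 0 & 0\\
0.22 & 355 & $-34.825$ & 0.060 & 0 & 0\\
0.25 & 310 & $-24.85$ & 0.384 & 1020 & 0.319\\
0.30 & 195 & $-12.225$ & 0.405 & 950 & 0.297\\
0.35 & 100 & $-4.85$ & 0.320 & 640 & 0.200\\
0.40 & 42 & $-1.3$ & 0.214 & 390 & 0.122\\
0.45 & 12 & 0.05 & 0.135 & 250 & 0.079\\
0.50 & 0 & 0.35 & 0.106 & 190 & 0.060\\
0.55 & 0 & 0.35 & 0.113 & 120 & 0.038\\
0.60 & 0 & 0.35 & 0.351 & 200 & 0.250\\
0.70 & 25 & 1.6 & 0.428 & 320 & 0.400\\
0.80 & 75 & 6.6 & 0.563 & 20 & 0.100\\
1.00 & 100 & 24.1 & 0.582 & &\\
\bottomrule
\end{tabular}\qquad
\begin{tabular}[t]{rrrrrr}
\toprule
$t$ & $\Psi'$ & $\Psi$ & $G+196.45$ & $M$ & $E$\\
\midrule
0.185 & 85 & $-17.3$ & 0.110 & 0 & 0\\
0.22 & 145 & $-13.275$ & 0.017 & 0 & 0\\
0.25 & 125 & $-9.225$ & 0.267 & 580 & 0.182\\
0.30 & 78 & $-4.15$ & 0.220 & 575 & 0.180\\
0.35 & 38 & $-1.25$ & 0.186 & 400 & 0.125\\
0.40 & 14 & 0.05 & 0.154 & 270 & 0.085\\
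0.45 & 2 & 0.45 & 0.165 & 190 & 0.060\\
0.50 & 0 & 0.5 & 0.108 & 140 & 0.044\\
0.55 & 2 & 0.55 & 0.107 & 90 & 0.029\\
0.60 & 6 & 0.75 & 0.141 & 90 & 0.113\\
0.70 & 15 & 1.8 & 0.259 & 30 & 0.038\\
0.80 & 20 & 3.55 & 0.456 & 50 & 0.063\\
0.90 & 20 & 5.55 & 0.536 & 140 & 0.175\\
1.00 & 20 & 7.55 & 0.999 & &\\
\bottomrule
\end{tabular}
\caption{Certificates for MAX 4-SAT (left) and MAX 5-SAT (right).}\label{T-cert}
\end{table}

The values of $I$ that are needed follow from $I(t)=I(1-t)$ and this list:
\begin{center}\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccccccccc}
$t$ & .185 & .19 & .2 & .22 & .25 & .3 & .35 & .4 & .45 & .5\\\hline
$I(t)$ & .266929 & .271365 & .279962 & .296094 & .317777 & .347693 & .370399 & .386343 & .395805 & .398942
\end{tabular}
\end{center}

\paragraph{The interval $[0,t_1]$.} Here $G$ is a polynomial, and we use $G(t)\ge G(t_*)-G'(t_*)^2/(2\min G'')$. For MAX 4-SAT,
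\[
G''>2600,\qquad G(0.13)+205.48>0.025,\qquad|G'(0.13)|<2.3 .
\]
For MAX 5-SAT,
\[
G''>3500,\qquad G(0.145)+196.45>0.051,\qquad|G'(0.145)|<8.6 .
\]
The required bound follows in both cases.

\paragraph{The interval $[t_1,1]$.} Let $a<b$ be consecutive nodes, and let $H$ be $H_4$ or $H_5$. The function $H-h$ is a polynomial whose fourth derivative is nonnegative on $[0,1]$, and $h''(t)=-1500t_1^{3/2}t^{-5/2}$. Linear interpolation of $H''$ therefore gives, on $[a,b]$,
\begin{equation}\label{eq:H2}
H''\le\max\{H''(a),H''(b)\}+\tfrac{35}{32}\cdot1500\,t_1^{3/2}a^{-9/2}(b-a)^2 .
\end{equation}
On $[a,b]$ the function $\Psi''$ is constant. Differentiate \eqref{eq:G} twice and drop the term $-(\Psi'-s)^2/(2(\kappa-s))$. This gives
\[
G''\le H''+\Bigl(2+\frac c{I(t)}\Bigr)\Psi'(t)+\Psi''\cdot\Bigl[\Bigl(1+\frac s{2(\kappa-s)}\Bigr)(t-t_0)+2c\,\Phi^{-1}(t)-\frac{\Psi(t)}{2(\kappa-s)}\Bigr].
\]
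On $[0.8,1]$, where $\hat I$ is constant, the terms $c/I$ and $2c\,\Phi^{-1}$ are absent.

Each of $I$, $\Psi'$, $\Psi$, $\Phi^{-1}$ and $t$ is monotone on $[a,b]$. Replacing each by its less favorable endpoint value, and using \eqref{eq:H2}, gives the bound $M$ in the table. For example, for MAX 4-SAT on $[0.25,0.3]$ we get $G''\le(-563+174)+694+713<1020$. On every interval both endpoint values are at least $E$, which completes the check.

\subsection{MAX 9-SAT}\label{A-9}

We work on the slightly longer range $0\le t\le1.02$. Regard $Q$ as a function of $v=u^3$ and $t$. Then
\[
Q_{vv}=130u^{-5}+165u^3+\tfrac34(11.8-26.25t)u^{-3/2}>0,\qquad Q_{vt}=1000-39.375u^{3/2}>0 .
\]
So the minimizing $u$ is unique and nonincreasing in $t$. It equals $1$ for $t\le t(1)$, and otherwise solves $t=t(u)$, where
\[
t(u)=\frac{585-247.5u^8-53.1u^{7/2}}{3000u^2-118.125u^{7/2}} .
\]
On $[0,t(1)]$ we have $H_9''=P''>0$, and $H_9'(t(1))<-26$. Hence $H_9$ decreases on that interval.

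For $t>t(1)$ we have $H_9''=P''-Q_{vt}^2/Q_{vv}$ at the minimizer. The polynomial $P''$ is convex on $[0,1]$ and increasing on $[1,1.02]$. The function $130u^{-5}+165u^3$ decreases on $(0,1]$. So for nodes $u_a>u_b$, with $a=t(u_a)$ and $b=t(u_b)$, on $[a,b]$ we have
\[
H_9''\le\max\{P''(a),P''(b)\}-\frac{(1000-39.375u_a^{3/2})^2}{130u_b^{-5}+165u_b^3+\frac34\max\{11.8-26.25a,0\}\,u_b^{-3/2}} .
\]
This is the bound $M$ in Table~\ref{T-cert9}. The values in the table are $H_9(t(u))=P(t(u))+Q(u,t(u))$, shifted by $195.99$.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}[t]{rrrrl}
\toprule
$u$ & $t(u)$ & $H_9+195.99$ & $M$ & $E$\\
\midrule
1.00 & 0.098686 & 0.749 & 835 & 0.141\\
0.96 & 0.135376 & 0.158 & 540 & $0.085^*$\\
0.92 & 0.170674 & 0.056 & 375 & $0.058^*$\\
0.88 & 0.205565 & 0.109 & 305 & 0.049\\
0.84 & 0.241059 & 0.162 & 300 & 0.052\\
0.80 & 0.278235 & 0.162 & 315 & 0.064\\
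0.76 & 0.318282 & 0.111 & 165 & 0.010\\
0.74 & 0.339802 & 0.079 & 175 & 0.012\\
0.72 & 0.362572 & 0.051 & 175 & 0.013\\
0.70 & 0.386807 & 0.035 & 175 & 0.015\\
\bottomrule
\end{tabular}\qquad
\begin{tabular}[t]{rrrrl}
\toprule
$u$ & $t(u)$ & $H_9+195.99$ & $M$ & $E$\\
\midrule
0.68 & 0.412744 & 0.036 & 165 & 0.017\\
0.66 & 0.440652 & 0.059 & 145 & 0.017\\
0.64 & 0.470834 & 0.105 & 220 & $0.130^*$\\
0.60 & 0.539463 & 0.242 & 155 & 0.133\\
0.56 & 0.622115 & 0.329 & 100 & 0.129\\
0.52 & 0.723569 & 0.198 & 50 & 0.023\\
0.50 & 0.783358 & 0.086 & 105 & 0.060\\
0.48 & 0.850597 & 0.128 & 295 & $0.974^*$\\
0.44 & 1.013110 & 2.760 & &\\
\bottomrule
\end{tabular}
\caption{The certificate for MAX 9-SAT. The right half continues the left half.}\label{T-cert9}
\end{table}

On the four starred intervals, the left side of \eqref{eq:rule} is at least $0.100$, $0.080$, $0.166$ and $1.01$, respectively. On all other intervals both endpoint values are at least $E$. Hence $H_9\ge-195.99$ on $[0,1]$.

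\end{document}
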